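# Canonical bases, imaginaries and forking in differentially closed fields of positive characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kowalski, León Sánchez and Martin-Pizarro described forking between real sets in $\mathrm{DCF}_{p,m}$. This theory does not eliminate imaginaries, so its canonical bases need not be real. We compute them, and prove that every imaginary is interdefinable with one differential polynomial of order at most one, taken up to linear change of variables. We then characterize forking and stationarity over arbitrary sets of imaginaries, and show that no finite set of sorts suffices to eliminate imaginaries. The results also hold for derivations of Frobenius and for free operators. The same method classifies the imaginaries of separably closed fields of infinite degree of imperfection.

## 1. Introduction

Throughout, $p$ is a prime, $U$ is a monster model of the theory under discussion, and $\downarrow$ is forking independence.

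### Previous results

Let $\mathrm{DCF}_{p,m}$ be the theory of differentially closed fields of characteristic $p$ with $m$ commuting derivations. Let $\Theta$ be the free commutative monoid on the derivations, and let $C_F$ be the field of constants of a differential field $F$.

A *root basis* of $F$ is a $p$-basis of $C_F^{1/p}$ over $F$. A differential subfield $F\subseteq U$ is *trap* if, for some root basis $A$, the family $(\theta a:a\in A,\ \theta\ne1)$ is algebraically independent over $F$. This is the notion of [KLM, Definition 2.6 and Remark 2.8(b)], with mixed derivatives included.

**Theorem** [KLM, Theorem A]. *In $\mathrm{DCF}_{p,m}$, let $k\subseteq K\cap L$ be definably closed subfields. Then $K\downarrow_kL$ if and only if $K$ and $L$ are algebraically independent over $k$ and $KL$ is trap. Types over real algebraically closed sets are stationary.*

For the theory $\mathrm{SCF}_{p,\infty}$ of separably closed fields of infinite degree of imperfection, the corresponding results are in Srour [Sr] and Bartnick [Ba].

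These results concern real sets only. Neither $\mathrm{SCF}_{p,\infty}$ nor $\mathrm{DCF}_p$ eliminates imaginaries, by Delon [De] and Messmer–Wood [MW]. Bartnick [Ba] showed that even geometric elimination fails, also after naming a model.

To my knowledge, neither the canonical bases nor the imaginaries of these theories have been described. For $\mathrm{SCF}_{p,\infty}$, the lack of a description of imaginaries is noted in the introduction of [MZ]. The closest result is Pillay's [Pil] for pairs of algebraically closed fields, which describes imaginaries up to interalgebraicity by orbits of algebraic groups; see also [Zh].

The authors of [KLM] also leave open whether their theorem extends to the operators of [Ko, BHKK, GK]. They point out that the descriptions of forking in those papers are wrong over general bases.

### New results

We treat a class of *generic operator theories*, defined in §2. It consists of $\mathrm{DCF}_{p,m}$ and the model companions for derivations of Frobenius [Ko], for local free operators [BHKK], and for their Frobenius twists [GK], over a perfect base field.

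Let $\mathcal P_n$ be the polynomial ring over $U$ in the variables $X_j$ and $\partial_iX_j$, for $j\le n$ and $1\le i\le m$. For pure fields, $\mathcal P_n=U[X_1,\dots,X_n]$. The group $\mathrm{GL}_n(U)$ acts by substitution: $(f\circ g)(X)=f(gX)$. The orbit $[f]$ is an imaginary, which we call a *polynomial class*.

For example, constant polynomials code real elements. If $q>1$ is a power of $p$, then $[X_1+bX_1^q+X_2^q]$ codes the coset $b+U^q$.

**Theorem 1 (canonical bases and imaginaries).** *Let $T$ be a generic operator theory, or $\mathrm{SCF}_{p,e}$ with $e\le\infty$ in the language of rings.*

1. *The sequence $(c_n(\mathfrak p))_{n\geq1}$ constructed in §3 is a canonical base of the global type $\mathfrak p$.*
2. *Every imaginary is interdefinable with a single polynomial class.*

Now let $T$ be a generic operator theory, and let $A,B,C$ be small subsets of $U^{\rm eq}$. By Theorem 1 we may regard them as three disjointly indexed families of classes $[f_\nu]$. Let $D$ be the definable closure in $U$ of all the coefficients of the $f_\nu$.

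Choose square matrices $g_\nu$ of the appropriate sizes such that the family of all $\theta z$, for $\theta\in\Theta$ and $z$ an entry of some $g_\nu$, is algebraically independent over $D$. Let $\tilde A,\tilde B,\tilde C$ be the real tuples of coefficients of the corresponding polynomials $f_\nu\circ g_\nu$. Taking definable closures in $U$, put
$$k=\operatorname{dcl}(\tilde C),\qquad K=\operatorname{dcl}(\tilde A,\tilde C),\qquad L=\operatorname{dcl}(\tilde B,\tilde C).$$

**Theorem 2 (forking and stationarity over arbitrary sets).** *In every generic operator theory:*

1. *$A\downarrow_CB$ if and only if $K$ and $L$ are algebraically independent over $k$ and $KL$ is trap.*
2. *$\operatorname{tp}(A/C)$ is stationary if and only if the field extension $K/k$ is regular.*

For real sets the polynomials can be taken constant, so the substitutions do nothing. That case is the theorem of [KLM] when $T=\mathrm{DCF}_{p,m}$, and it answers their question for the other theories.

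**Theorem 3 (infinitely many sorts are needed).** *Let $T$ be a generic operator theory or $\mathrm{SCF}_{p,\infty}$, and let $\Sigma$ be a finite set of sorts of $T^{\rm eq}$. There is a power $q$ of $p$ such that, over any small parameter set, some coset $t+U^q$ is not interalgebraic with any tuple from the sorts in $\Sigma$.*

This strengthens the non-elimination results quoted above, which concern the home sort alone.

The main difficulty is that closing a field under $\lambda$-functions requires a choice of coordinates. In §3 we replace these choices by a canonical tower of linear systems. We use standard stability theory and field theory freely.

## 2. Operator fields

We use the Frobenius-twisted form of operators from [GK]. Fix a perfect field $\mathbf k$ of characteristic $p$, named by constants. Fix a commutative $\mathbf k$-algebra $\mathsf B$ with basis $\epsilon_0=1,\epsilon_1,\dots,\epsilon_m$, where $\epsilon_i^p=0$ for $i\ge1$. Fix powers $q_0=1,q_1,\dots,q_m$ of $p$, called *weights*. Writing $\epsilon_j\epsilon_l=\sum_i\gamma^i_{jl}\epsilon_i$, we require that $\gamma^i_{jl}=0$ unless $q_j,q_l\le q_i$.

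For a domain $R\supseteq\mathbf k$, put
$$\mathcal B(R)=\bigoplus_iR^{1/q_i}\epsilon_i\subseteq R^{\rm perf}\otimes_{\mathbf k}\mathsf B .$$
This is a subring. The kernel of the projection $\mathcal B(R)\to R$ is nilpotent and is killed by Frobenius.

An *operator structure* on $R$ consists of maps $\partial_0=\mathrm{id},\partial_1,\dots,\partial_m$ such that
$$\phi:R\to\mathcal B(R),\qquad \phi(x)=\sum_i(\partial_ix)^{1/q_i}\epsilon_i,$$
is a $\mathbf k$-algebra homomorphism. The $\partial_i$ are then additive, and
$$\partial_i(xy)=\sum_{j,l}(\gamma^i_{jl})^{q_i}(\partial_jx)^{q_i/q_j}(\partial_ly)^{q_i/q_l}.\tag{1}$$
Since $\phi(t^p)=t^p$, in an operator field we have
$$\partial_i(t^px)=t^{pq_i}\partial_ix,\qquad \partial_i(x/y)=\partial_i(xy^{p-1})/y^{pq_i}.\tag{2}$$

The field of constants is $C_F=\bigcap_{i\ge1}\ker\partial_i$. It contains $F^p$. We call $F$ *strict* if $C_F=F^p$.

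For $m\ge1$, a *generic operator theory* is the model companion of one of the following classes.

* **Free case.** All operator fields for the given data. The companion exists by [GK], which extends [Ko, BHKK]; see also [Go2]. Here $\Theta$ is the free monoid on $\partial_1,\dots,\partial_m$.
* **Commuting case.** Fields with $m$ commuting derivations. Here $\mathbf k=\mathbb F_p$, all weights are $1$, and $\epsilon_i\epsilon_j=0$ for $i,j\geq1$. The companion is $\mathrm{DCF}_{p,m}$ [Pie], and $\Theta$ is the free commutative monoid.

Root bases and trap subfields are defined as in §1. Write $\Theta_r$ for the words of length at most $r$. By (1) and (2), for an operator subfield $F$ and tuples $z,z'$,
$$F(z)=F(z')\ \Longrightarrow\ F(\Theta_rz)=F(\Theta_rz').\tag{3}$$

Grade $\mathcal P_n$ by giving $\partial_iX_j$ weight $q_i$. The substitution $f\mapsto f\circ g$ is computed using (1). It is a definable linear action of $\mathrm{GL}_n(U)$ on each homogeneous component.

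### Extending operators

We use three constructions.

* Operators extend uniquely to fraction fields and to separable algebraic extensions. Indeed, these extensions are formally étale, and $\mathcal B(R)\to R$ has nilpotent kernel.
* If a tensor product $K\otimes_kL$ of operator fields is a domain, it has a unique operator structure extending those of its factors.
* Let $A\subseteq C_F^{1/p}$ be $p$-independent over $F$, meaning that $[F(A_0):F]=p^{|A_0|}$ for all finite $A_0\subseteq A$. Let $Y$ be a set of indeterminates. The operators extend to $F(A)(Y)$ with arbitrarily prescribed values on $A\cup Y$. The only relations to check are $\phi(a)^p=\phi(a^p)$, and both sides equal $a^p$.

In particular, let $A$ be as above and let $X$ be a set of new symbols. The *free extension* $F\langle A,X\rangle$ is $F(A)(Y)$, where $Y$ consists of indeterminates $\theta a$ for $a\in A$, $\theta\neq1$, and $\theta x$ for $x\in X$, $\theta\in\Theta$. Its operators are given by $\partial_i(\theta z)=(\partial_i\theta)z$.

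In the commuting case, all extensions used below again have commuting derivations, because each commutator is a derivation vanishing on generators.

The next lemma is due to Kolchin for derivations [Kol, Chapter II]. For (b), compare also [BHKK, Go1].

**Lemma 2.1.** *Let $F$ be an operator field, with $m\geq1$.*

*(a) If $F'/F$ is separable algebraic, then $C_{F'}=C_FF'^p$.*

*(b) If $F$ is strict, every operator field extension of $F$ is separable.*

*(c) If $L=F\langle A,X\rangle$ is a free extension, then $C_L=C_FL^p$. In particular, $L$ is strict if $A$ is a root basis.*

*Proof.* (a) Let $(b_j)$ be a basis of $F'/F$. Then $(b_j^q)$ is a basis for every power $q$ of $p$. For $x_j\in F$ we have $\partial_i(\sum x_jb_j^p)=\sum(\partial_ix_j)b_j^{pq_i}$. So $\sum x_jb_j^p$ is constant exactly when all the $x_j$ are.

(b) We verify Mac Lane's criterion by induction on $n$: if $u_1,\dots,u_n$ are linearly independent over $F$, so are their $p$-th powers. Suppose that $\sum x_ju_j^p=0$ with $x_j\in F$ and, say, $x_1=1$. For $i\geq1$, applying $\partial_i$ gives
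$$\sum_{j\ge2}(\partial_ix_j)u_j^{pq_i}=0.$$
By repeated use of the induction hypothesis, $u_2^{pq_i},\dots,u_n^{pq_i}$ are independent over $F$. So every $x_j$ is constant, say $x_j=y_j^p$ with $y_j\in F$. Then $\sum y_ju_j=0$, a contradiction.

(c) We first find a nonzero formal $\mathbf k$-linear combination $\delta$ of $\partial_1,\dots,\partial_m$ and a power $q$ of $p$ such that
$$\delta(xy)=x^q\delta y+y^q\delta x.$$
In the commuting case take $\delta=\partial_1$. In the free case let $q=\min_{i\ge1}q_i$. The $\epsilon_i$ of weight greater than $q$ span an ideal $I$. The local algebra $\mathsf B/I\neq\mathbf k$ maps onto $\mathbf k[\epsilon]/(\epsilon^2)$, say by $\epsilon_i\mapsto\beta_i\epsilon$ for $i\geq 1$. Take $\delta=\sum_{i\geq1}\beta_i^q\partial_i$.

Put $Z=A\cup X$, $L_{-1}=F(Y^p)$ and $L_r=L_{-1}(\Theta_rZ)$. The family $\Theta Z$ is a $p$-basis of $L$ over $L_{-1}$, and $\delta(L_{r-1})\subseteq L_r$.

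Let $c\in L_r$ be constant, with $r\geq0$. Write $c=P(y)$, where $y$ lists finitely many elements $\theta z$ with $\theta$ of length $r$, and $P$ is a polynomial over $L_{r-1}$ of degree less than $p$ in each variable. Then
$$0=\delta c\in L_r+\sum_j\Big(\frac{\partial P}{\partial y_j}(y)\Big)^q\delta y_j .$$
The $\delta y_j$ are nonzero linear combinations of pairwise disjoint sets of $p$-basis elements of order $r+1$. So they are linearly independent over $L_r$ modulo $L_r$. Hence all partial derivatives of $P$ vanish, and $c\in L_{r-1}$.

It follows that $C_L\subseteq F(Y^p)$. Write $c=f/g^p$ with $f,g\in F[Y^p]$. Then $f=\sum f_\alpha Y^{p\alpha}$ is constant, and $\partial_if=\sum(\partial_if_\alpha)Y^{pq_i\alpha}$. So all $f_\alpha$ lie in $C_F$, and $c\in C_FL^p$. ∎

### Elementary maps

We will prove Theorem 1 for every complete theory $T$ of operator fields, with $m\ge0$, that has the following property.

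> **(E)** Let $K\subseteq M$ and $K'\subseteq M'$ be operator subfields of models of $T$, with $M/K$ and $M'/K'$ separable. Then every isomorphism $K\to K'$ is elementary.

For $\mathrm{SCF}_{p,e}$, where $m=0$ and $\mathbf k=\mathbb F_p$, this is Ershov's theorem; see [Sr, p. 717].

Generic operator theories also satisfy (E). Their models are existentially closed, hence separably closed and strict by the constructions above. An isomorphism $K\to K'$ extends to separable closures, so we may assume that $K=K'$ is separably closed. Then $M\otimes_KM'$ is an operator domain and embeds in a model. Model completeness gives (E). Taking $K=\mathbf k$ gives completeness.

By (E), Lemma 2.1(b) and saturation, a generic operator theory has the following two properties:

* Isomorphisms between strict subfields of $U$ are elementary.
* Every small operator field extension of a strict subfield $K\subseteq U$ embeds in $U$ over $K$.

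## 3. Canonical bases

Let $T$ satisfy (E), and let $M\prec N$ be models. Since $N/M$ is separable, the field $R=MN^p$ equals $M\otimes_{M^p}N^p$.

By a *space* we mean a nonzero finite-dimensional $M$-subspace of $N$. Spaces $E$ and $tE$, for $t\in N^\times$, are *proportional*. A proportionality class is a linear system in the classical sense. We write $EE'$ for the span of all products, and $E^{[p]}$ for the span of all products of $p$ elements of $E$.

### Two operations on linear systems

**Derivatives.** Let $y$ be a basis of $E^{[p]}$ and let $w=\max_i q_i$. Define
$$\Delta(E)=\{f(y): f\text{ is homogeneous of weight }w\text{, with coefficients in }M\}.$$
This space does not depend on $y$, since linear substitutions preserve weight. By (2), $\Delta(tE)=t^{pw}\Delta(E)$.

If $1\in E$, we can take $y_1=1$ and multiply by powers of $y_1$ to adjust weights. Hence
$$1\in E\ \Longrightarrow\ EE\subseteq \Delta(E)\ \text{ and }\ \partial_i(E)\subseteq \Delta(E)\text{ for all }i.\tag{4}$$

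**Roots.** For an $M$-subspace $V\subseteq N$, let $V^{(p)}$ be the $M$-span of $\{v^p:v\in V\}$. For every space $H\subseteq R$ there is a least $V$ with $H\subseteq V^{(p)}$. We denote it by $\sqrt H$.

To see this, fix a basis $(b_\alpha)$ of $M$ over $M^p$ containing $1$. Each $r\in R$ is uniquely a finite sum $\sum b_\alpha r_\alpha^p$ with $r_\alpha\in N$. Moreover, $r\in V^{(p)}$ exactly when all $r_\alpha$ lie in $V$. So $\sqrt H$ is spanned by the $r_\alpha$, as $r$ runs over a basis of $H$. In particular $\sqrt H$ is a space, and
$$\sqrt{t^pH}=t\sqrt H\quad(t\in N^\times),\qquad\qquad 1\in H\Longrightarrow1\in\sqrt H.\tag{5}$$

Now let $x=(x_1,\dots,x_n)$ be a basis of a space $E$. Consider its $R$-linear relations:
$$Z(x)=\Big\{r\in R^n:\sum r_jx_j=0\Big\}.$$
Let $H\subseteq R$ be the $M$-span of the entries of a Plücker vector of $Z(x)$. If $Z(x)=0$, take $H=M$. Define
$$\Lambda(E)=\sqrt{H^{[p]}}.$$

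**Lemma 3.1.** *The proportionality class of $\Lambda(E)$ depends only on that of $E$. It has a representative $V$ containing $1$ such that, for every basis $x$ of $E$, the subspace $Z(x)$ is defined over the field $M(v^p:v\in V)$.*

*Proof.* Rescaling $x$ does not change $Z(x)$. A change of basis of $E$ transforms the Plücker vector by an invertible matrix over $M$, which does not change $H$. The Plücker vector itself is unique up to a factor $t\in R^\times$. Such a factor multiplies $H^{[p]}$ by $t^p$, so by (5) it multiplies $\Lambda(E)$ by $t$.

Now normalize one Plücker coordinate to be $1$, and let $V$ be the resulting space. Then $1\in H\subseteq H^{[p]}\subseteq V^{(p)}$. So $1\in V$, and all Plücker coordinates lie in the stated field. ∎

### The tower of a tuple

Let $a$ be a finite tuple in $N$. Define
$$E_0=\operatorname{span}_M(1,a),\qquad E_{n+1}=\Delta(E_n)\,\Lambda(E_n).$$
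The proportionality classes of the $E_n$ involve no choices. Their construction therefore commutes with automorphisms of $N$ that preserve $M$ setwise.

Let $K_a$ be the field generated over $M$ by all ratios $x/y$, where $x,y$ lie in the same $E_n$ and $y\neq0$.

**Lemma 3.2.** *$K_a$ is an operator subfield containing $a$, and $N/K_a$ is separable.*

*Proof.* Choose the representatives given by (4) and Lemma 3.1. Then $1\in E_n$, and $E_{n+1}$ contains $E_nE_n$, all $\partial_i(E_n)$, and $\Lambda(E_n)$. So $\bigcup_nE_n$ is an operator ring containing $a$, with fraction field $K=K_a$.

Put $R_0=MK^p$. We claim that $K$ and $R$ are linearly disjoint over $R_0$. Let $z_1,\dots,z_s\in K$ be independent over $R_0$. After clearing denominators, they are the first $s$ elements of a basis $x$ of some $E_n$. By Lemma 3.1, $Z(x)$ is defined over $R_0$, and hence so is $Z(x)\cap(R^s\times0)$. This intersection has no nonzero $R_0$-point, so it is zero. The claim follows.

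Since $M$ and $N^p$ are linearly disjoint over $M^p$, the fields $R_0$ and $N^p$ are linearly disjoint over $K^p$. As $R=R_0N^p$, the tower property shows that $K$ and $N^p$ are linearly disjoint over $K^p$. ∎

By (E), $\operatorname{tp}(a/M)$ is determined by the isomorphism type of $(K_a,a)$ over $M$. The field $K_a$ is countably generated over $M$, so there are at most $|M|^{\aleph_0}$ such isomorphism types. **Thus $T$ is stable.**

### The invariants

Take $M=U$, and let $N$ be $|U|^+$-saturated and strongly $|U|^+$-homogeneous. Let $\mathfrak p=\operatorname{tp}(a/U)$.

For $n\ge1$, put $d_n=\dim E_n$ and choose a basis $x^n$ of $E_n$. Let $X^0,X^1,\dots$ be blocks of variables of lengths $|a|,d_1,\dots$. Let $W_n$ be the $U$-vector space of polynomials $f$ in $X^0,\dots,X^n$ and their first derivatives, of weight at most $n$, such that
$$f(a,t_1x^1,\dots,t_nx^n)=0\quad\text{for all }t_1,\dots,t_n\in N^\times .$$

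**Definition.** The imaginary $c_n(\mathfrak p)\in U^{\rm eq}$ is the orbit of $W_n$ under $\mathrm{GL}_{d_1}(U)\times\dots\times\mathrm{GL}_{d_n}(U)$, acting on the blocks $X^1,\dots,X^n$.

This orbit does not depend on the representatives $E_j$, the bases $x^j$, or the realization $a$. Extending $\sigma\in\operatorname{Aut}(U)$ to $N$ gives
$$d_n(\sigma\mathfrak p)=d_n(\mathfrak p),\qquad c_n(\sigma\mathfrak p)=\sigma(c_n(\mathfrak p)).\tag{6}$$
For $l\le n$, the space $W_l$ consists of the elements of $W_n$ that have weight at most $l$ and involve only $X^0,\dots,X^l$. So $c_l(\mathfrak p)$ is definable over $c_n(\mathfrak p)$.

**Proof of Theorem 1(1).** By (6), it suffices to show that two types $\mathfrak p,\mathfrak p'$ in the same variables, with the same $d_n$ and $c_n$ for all $n$, are equal. Use primes for the data of $\mathfrak p'$.

Consider the conditions $W_n\circ(g_1,\dots,g_n)=W_n'$ on invertible matrices $g_1,g_2,\dots$. They form a countable set of formulas over $U$. This set is finitely satisfiable, because a solution of the $n$-th condition solves the earlier ones. By saturation it has a solution in $U$. After changing bases, we may therefore assume that $W_n=W'_n$ for all $n$.

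Let $u$ be the tuple consisting of $a$ and all ratios $x^n_j/x^n_1$. Put $\nabla u=(\partial_iu)_{0\le i\le m}$. Then $K_a=U(u)=U(\nabla u)$.

Let $P$ be an ordinary polynomial over $U$. Expand $P(\nabla u)$ by (1) and (2), and multiply by powers of the $x_1^n$ to clear denominators. The result has the form $f(a,x^1,\dots,x^r)$, where $f$ depends only on $P$. Rescaling the blocks $x^n$ does not change $u$. Hence
$$P(\nabla u)=0\iff f\in\bigcup_nW_n\iff P(\nabla u')=0 .$$

So $\nabla u\mapsto\nabla u'$ defines a field isomorphism $K_a\to K_{a'}$ over $U$. It commutes with the operators on $U$ and on $u$, hence everywhere by (1) and (2). It sends $a$ to $a'$. Lemma 3.2 and (E) give $\mathfrak p=\mathfrak p'$. ∎

## 4. Elimination of imaginaries

Call an imaginary *polynomial* if it is interdefinable with a polynomial class. Two imaginaries are interdefinable exactly when the same automorphisms of $U$ fix them. An automorphism $\sigma$ fixes $[f]$ exactly when $f^\sigma=f\circ g$ for some $g$, where $\sigma$ acts on coefficients.

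**Lemma 4.1.** *Split a finite set of variables into blocks. Let $G$ be a product of general linear groups on some of the blocks, acting trivially on the others. The following imaginaries are polynomial:*

*(a) the $G$-orbit of a finite tuple of polynomials;*

*(b) the $G$-orbit of a finite-dimensional vector space of polynomials;*

*(c) a finite set of polynomial classes in the same number of variables.*

*Proof.* (a) First suppose that $G$ is the full general linear group on the variables $X$. Passing to homogeneous components, we may assume that the tuple $(f_j)$ consists of nonzero homogeneous polynomials. Take a new variable $S$, and exponents $e_j$ such that the $S^{e_j}f_j$ have distinct weights, all at least $2$. Put
$$f=S+\sum_jS^{e_j}f_j .$$
Suppose that $f^\sigma=f\circ h$. Comparing weights gives $S\circ h=S$, and then $f_j^\sigma=f_j\circ h$ for all $j$. So $h(X,S)=(gX+bS,S)$ with $g$ invertible. Setting all $\partial_iS$ to zero gives $f_j^\sigma=f_j\circ g$. Conversely, any such $g$ gives $h=\operatorname{diag}(g,1)$. Thus $[f]$ codes the orbit.

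We reduce the case of general $G$ to this one by enlarging the tuple. For each block on which $G$ acts trivially, append its variables to the tuple. For every other block $X$, introduce two new blocks $Y,Z$ of the same length, and append the quadratic forms $X\cdot Y$ and $X\cdot Z$.

A linear substitution fixing a quadratic form preserves the span of its formal partial derivatives. So a substitution fixing both forms preserves
$$\operatorname{span}(X,Y)\cap\operatorname{span}(X,Z)=\operatorname{span}(X).\tag{7}$$
A substitution fixing all the appended polynomials therefore restricts to an element of $G$ on the old variables. Conversely, each element of $G$ extends to such a substitution, by acting on $Y$ and $Z$ by inverse transposes. The appended polynomials are fixed by every $\sigma$. So the orbit of the enlarged tuple under the full linear group codes the original $G$-orbit.

(b) Let $f_1,\dots,f_s$ be a basis of the space $W$, and let $S_1,\dots,S_s$ be a new block. An automorphism $\sigma$ fixes the $(G\times\mathrm{GL}_s)$-orbit of $\sum S_jf_j$ exactly when $W^\sigma=W\circ g$ for some $g\in G$. Apply (a).

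(c) Let the set be $\{[f_1],\dots,[f_s]\}$, listed without repetition, with $f_j\in\mathcal P_n$. Take variables $S_j$ and $n$-tuples of variables $X^j,Y^j,Z^j$, for $j\le s$. Let $\mathrm{GL}_s$ act on the $S_j$, and let $\mathrm{GL}_{3ns}$ act on the other variables. Consider the orbit of the tuple
$$\prod_jS_j,\quad\sum_jS_j,\quad\sum_jS_j\,(X^j\cdot Y^j),\quad\sum_jS_j\,(X^j\cdot Z^j),\quad\sum_jS_jf_j(X^j).$$

Suppose that a substitution $h$ carries this tuple to its image under $\sigma$. By unique factorization, the first two entries give $S_j\circ h=S_{\pi(j)}$ for a permutation $\pi$. Comparing coefficients of the $S_j$ in the next two entries and using (7), we see that $h$ carries $\operatorname{span}(X^j)$ to $\operatorname{span}(X^{\pi(j)})$. The last entry then gives $[f_j]=\sigma[f_{\pi(j)}]$. So $\sigma$ fixes the set.

Conversely, suppose that $\sigma$ permutes the classes. That permutation, the matrices witnessing it and their inverse transposes define such an $h$. So the orbit codes the set, and (a) applies. ∎

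**Proof of Theorem 1(2).** Let $e=\pi(a)$, where $a$ is a real tuple and $\pi$ is a $\emptyset$-definable quotient map. Let $\mathfrak p$ be a global nonforking extension of $\operatorname{tp}(a/e)$. By Theorem 1(1), every $c_n(\mathfrak p)$ lies in $\operatorname{acl}^{\rm eq}(e)$.

The formula $\pi(x)=e$ belongs to $\mathfrak p$, so every automorphism fixing $\mathfrak p$ fixes $e$. Hence $e$ is definable over some $c_n(\mathfrak p)$. By Lemma 4.1(b), there is a class $[f]$ with
$$e\in\operatorname{dcl}^{\rm eq}([f]),\qquad [f]\in\operatorname{acl}^{\rm eq}(e).$$
So $e$ is interdefinable with the finite set of conjugates of $[f]$ over $e$. Lemma 4.1(c) completes the proof. ∎

## 5. Forking and stationarity

From now on, $T$ is a generic operator theory.

### Real sets

We adapt the amalgamation construction of [KLM], using Lemma 2.1 in place of Kolchin's results. Since stability is already known, it suffices to construct an invariant global extension.

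**Lemma 5.1.** *Let $F\subseteq U$ be an operator subfield.*

*(a) If $F$ is trap and $A'\subseteq C_F^{1/p}$ is $p$-independent over $F$, then $(\theta a:a\in A',\ \theta\ne1)$ is algebraically independent over $F$.*

*(b) If $F'\subseteq U$ is separable algebraic over $F$, then $F'$ is trap if and only if $F$ is.*

*Proof.* (a) Let $A$ be a root basis witnessing that $F$ is trap. We may assume that $A'$ is finite. After enlarging it, we have $F(A')=F(A_0)$ for a finite $A_0\subseteq A$. Then $|A'|=|A_0|$. Now use (3) and compare transcendence degrees.

(b) By Lemma 2.1(a) and separability, a root basis of $F$ is a root basis of $F'$. Algebraic independence over $F$ and over $F'$ coincide. Apply (a). ∎

**Proposition 5.2.** *Let $k\subseteq K\cap L$ be small strict subfields of $U$. Then $K\downarrow_kL$ if and only if*

$$K\text{ and }L\text{ are algebraically independent over }k,\text{ and }KL\text{ is trap.}\tag{$*$}$$

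*Moreover, $\operatorname{tp}(K/k)$ is stationary if and only if $K/k$ is regular.*

*Proof.* First suppose that $K/k$ is regular. Algebraic independence in $(*)$ is then equivalent to linear disjointness. Fix an enumeration of $K$, and let $L\supseteq k$ range over small strict subfields.

*Existence.* Let $F$ be the fraction field of $K\otimes_kL$, and let $A$ be a root basis of $F$. Embed the free extension $F\langle A\rangle$ in $U$ over $L$. The image $K'$ of $K$ realizes $\operatorname{tp}(K/k)$, and $(K',L)$ satisfies $(*)$.

*Uniqueness.* Suppose that two realizations $K',K''$ satisfy $(*)$ with $L$. Linear disjointness gives an operator isomorphism $K'L\to K''L$ over $L$. Its extension to perfect closures sends a root basis $A'$ to a root basis $A''$. By Lemma 5.1(a), the operator fields generated by $A'$ over $K'L$ and by $A''$ over $K''L$ are free extensions. So the isomorphism extends to them. They are strict by Lemma 2.1(c), and therefore $K'\equiv_LK''$.

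*Restriction.* Suppose that $L\subseteq L_1$ and that $(K',L_1)$ satisfies $(*)$. The extension $L_1/L$ is separable, and $K'L$ is linearly disjoint from $L_1$ over $L$. So $K'L_1/K'L$ is separable. A root basis of $K'L$ therefore stays $p$-independent over $K'L_1$. By Lemma 5.1(a), $K'L$ is trap. Thus $(K',L)$ satisfies $(*)$.

These three facts show that $(*)$ defines a global $k$-invariant extension of $\operatorname{tp}(K/k)$. In a stable theory, such an extension is the unique nonforking extension. This proves stationarity and the forking criterion when $K/k$ is regular.

In general, replace $k,K,L$ by their separable closures. These are strict by Lemma 2.1(a), and the new extension $K/k$ is regular. The replacement does not affect forking, and it does not affect $(*)$ by Lemma 5.1(b). This proves the criterion.

Finally, suppose that $K/k$ is not regular. It is separable, so there is $b\in(K\cap k^{\rm sep})\setminus k$. Elements of $\operatorname{Gal}(k^{\rm sep}/k)$ are operator automorphisms of a strict field, so they are elementary. Hence $\operatorname{tp}(b/k)$ is algebraic with more than one realization, and $\operatorname{tp}(K/k)$ is not stationary. ∎

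Definably closed subsets of $U$ are strict subfields, since $C_U=U^p$. So the proposition applies to them.

### Imaginary sets

Call a tuple $z$ *generic* over a small strict field $D$ if the family $\Theta z$ is algebraically independent over $D$. Such tuples exist, by embedding a free extension of $D$. They generate strict fields over $D$, by Lemma 2.1(c). Hence the generic tuples of a given length determine a $\emptyset$-invariant global type.

If a square matrix $g$ is generic over $D$, and $h$ is an invertible matrix over $D$, then $hg$ is generic over $D$. This follows from (3) by comparing transcendence degrees.

**Proof of Theorem 2.** Let $A=([f_\nu])_\nu$. Let $\mathfrak q_A$ be the image of the global generic type under the map $(g_\nu)\mapsto(f_\nu\circ g_\nu)$. Since $(f_\nu\circ h_\nu)\circ g_\nu=f_\nu\circ(h_\nu g_\nu)$, this type does not depend on the representatives $f_\nu$. So it is $A$-invariant.

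The matrices used for $A$ are generic over the strict field generated by $D$ and the matrices used for $B$ and $C$. So $\tilde A$ realizes the restriction of $\mathfrak q_A$ to that field. The same argument applies to $B$ and $C$. Hence
$$\tilde A\downarrow_A\tilde B\tilde C,\qquad\tilde B\downarrow_B\tilde A\tilde C,\qquad\tilde C\downarrow_C\tilde A\tilde B,\tag{8}$$
and the types $\operatorname{tp}(\tilde A/A)$ and $\operatorname{tp}(\tilde C/C)$ are stationary. Also, $A,B,C$ are definable over $\tilde A,\tilde B,\tilde C$ respectively.

(1) By the last independence in (8), both $A\downarrow_CB$ and $A\downarrow_{\tilde C}B$ are equivalent to $A\downarrow_CB\tilde C$. By the first two and transitivity,
$$A\downarrow_{\tilde C}B\iff\tilde A\downarrow_{\tilde C}B\iff\tilde A\downarrow_{\tilde C}\tilde B .$$
The last condition says that $K\downarrow_kL$. Apply Proposition 5.2.

(2) Since $\operatorname{tp}(\tilde C/C)$ is stationary, symmetry shows that $\operatorname{tp}(A/\tilde C)$ is the only nonforking extension of $\operatorname{tp}(A/C)$ to $\tilde C$. So one of these two types is stationary exactly when the other is.

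By (8), $\operatorname{tp}(\tilde A/A\tilde C)$ is stationary. As $A$ is definable over $\tilde A$, it follows that $\operatorname{tp}(A/\tilde C)$ is stationary exactly when $\operatorname{tp}(\tilde A/\tilde C)$ is. This is equivalent to stationarity of $\operatorname{tp}(K/k)$. Apply Proposition 5.2 again. ∎

## 6. Finitely many sorts do not suffice

We prove Theorem 3. It is enough to treat generic operator theories, because $\mathrm{SCF}_{p,\infty}$ is a reduct of $\mathrm{DCF}_p$ and interalgebraicity persists in expansions.

Add to the language field inversion and the function $\rho$ that sends a constant to its $p$-th root and everything else to $0$. The substructures of models are now exactly the strict subfields. So (E) gives quantifier elimination.

Choose $h$ such that the equivalence relations defining the sorts in $\Sigma$ have quantifier-free definitions in which $\rho$ is nested at most $h$ deep. Put $q=p^{h+2}$.

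Let $M$ be a small model containing the given parameters. Let $t$ be generic over $M$, and put $e=t+U^q$. We construct two amalgams that the equivalence relations of $\Sigma$ cannot distinguish.

**Step 1: the initial amalgam.** Let $K$ be a small model containing $M$ and $t$. Let $k$ be the separable closure of $M(\theta t:\theta\ne1)$.

By Lemma 2.1, $k(t)$ is strict and $K/k(t)$ is separable. As $t$ is transcendental over $k$, the extension $K/k$ is regular, and $d/dt$ extends to a $k$-derivation of $K$.

Let $F_0$ be the fraction field of $K\otimes_kK$. Identify $K$ with the first factor, and write $x'=1\otimes x$. The element $c=t'-t$ is constant, since $\partial_it\in k$ for $i\geq1$. It is not a $p$-th power, since $d/dt$ on the second factor induces a derivation of $F_0$ sending $c$ to $1$.

**Step 2: two strict extensions.** Put $z_i=c^{1/p^i}$. Let $F_i=F_0(z_i)$, with the operator structure in which $z_i$ is constant. Then $z_{i+1}\notin F_i$.

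Choose sets $\emptyset=A_{-1}\subseteq A_0\subseteq A_1\subseteq\cdots$ such that $A_i\sqcup\{z_{i+1}\}$ is a root basis of $F_i$. This can be done inductively: $A_i$ is $p$-independent over $F_{i+1}$, and $z_{i+2}$ does not lie in $F_{i+1}(A_i)\subseteq F_i^{1/p}$.

Form the free extensions
$$G_i=F_i\langle A_{i-1}\rangle,\qquad H_l=F_l\langle A_l\cup\{z_{l+1}\}\rangle .$$
Then $F_0=G_0\subseteq G_1\subseteq\dots\subseteq G_l\subseteq H_l$ as operator fields. By Lemma 2.1(c), $H_l$ is strict and
$$C_{G_i}=C_{F_i}G_i^p\subseteq G_{i+1}^p .$$
So a term of $\rho$-depth at most $h$, evaluated on elements of $F_0$, has a value in $G_h$. This value is the same whether it is computed in $H_h$ or in $H_{h+1}$.

For $l=h,h+1$, choose an embedding $\iota_l:H_l\to U$ over $K$. The map $x\mapsto\iota_l(x')$ on $K$ is elementary. Extend it to $\sigma_l\in\operatorname{Aut}(U/M)$. For each equivalence relation $\sim$ defining a sort in $\Sigma$, and all tuples $v,w$ in $K$, we obtain
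$$\sigma_h(v)\sim w\iff\sigma_{h+1}(v)\sim w.\tag{9}$$

**Step 3: the contradiction.** Suppose that $e$ is interalgebraic over $M$ with a tuple $b$ from the sorts in $\Sigma$.

Since $\sigma_{h+1}(t)-t=\iota_{h+1}(z_{h+2})^q$, the automorphism $\sigma_{h+1}$ fixes $e$. So both $b$ and $\sigma_{h+1}(b)$ lie in $\operatorname{acl}^{\rm eq}(Me)\subseteq K^{\rm eq}$. They therefore have representatives in $K$, and (9) gives $\sigma_h(b)=\sigma_{h+1}(b)\in K^{\rm eq}$.

As $\sigma_h(e)$ is algebraic over $M\sigma_h(b)$, it too lies in $K^{\rm eq}$. So $\sigma_h(t)=s+u^q$ for some $s\in K$ and $u\in U$.

On the other hand, $\sigma_h(t)=t+z^{p^{h+1}}$, where $z=\iota_h(z_{h+1})$. Thus
$$(z-u^p)^{p^{h+1}}=s-t\in K.$$
Since $U/K$ is separable, $z-u^p\in K$, and so $\partial_1z\in K$. But in the free extension $H_h$, the element $\partial_1z_{h+1}$ is transcendental over $F_h\supseteq K$. This contradiction proves Theorem 3. ∎
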